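\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $L^\infty$ estimate by a two-point maximum principle]
{The $L^\infty$ estimate for complex Hessian and quotient equations by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Sun's $L^\infty$ estimate for complex Hessian and quotient equations. It consists of the second derivative test for a single function of two points, and it is valid on every closed Hermitian manifold.
\end{abstract}

\maketitle

\section{Introduction}
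\label{intro}

Fix a closed connected Hermitian manifold $(M,\omega)$ of complex dimension $n\geq 2$, a smooth real $(1,1)$ form $\chi$ and a smooth function $\psi>0$. For $u\in C^2(M)$ put $\chi_u=\chi+\ddb u$, and let $[\chi]$ be the set of all these forms. We write $\beta\in\Gamma^k_\omega$ if the first $k$ elementary symmetric functions of the eigenvalues of $\beta$ relative to $\omega$ are positive. Two equations will be considered.
\begin{enumerate}
\item \emph{The Hessian equation}, where $2\leq k\leq n$:
\begin{equation}
\label{hessian}
\chi_u^k\wedge\omega^{n-k}=\psi\,\omega^n,\qquad \chi_u\in\Gamma^k_\omega .
\end{equation}
\item \emph{The quotient equation}, where $1\leq l<k\leq n$:
\begin{equation}
\label{quotient}
\chi_u^k\wedge\omega^{n-k}=\psi\,\chi_u^l\wedge\omega^{n-l},\qquad \chi_u\in\Gamma^k_\omega .
\end{equation}
\end{enumerate}
We treat them together by allowing $l=0$. The \emph{cone condition} $[\chi]\in\mathscr{C}_{k,l}(\psi)$ of \cite{SW,FLM,GuanSun,Sun2} asks for a form $\chi'\in[\chi]$ with
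\begin{equation}
\label{cone}
\chi'\in\Gamma^k_\omega,\qquad
k\chi'^{\,k-1}\wedge\omega^{n-k}-l\psi\,\chi'^{\,l-1}\wedge\omega^{n-l}>0 .
\end{equation}
Here an $(n-1,n-1)$ form is called positive if its product with $\sqrt{-1}\,\eta\wedge\bar\eta$ is positive for each nonzero $(1,0)$ covector $\eta$.

The case $(k,l)=(n,0)$ is the complex Monge--Amp\`ere equation. Its $L^\infty$ estimate is due to Yau~\cite{Yau} on K\"ahler manifolds and to Tosatti and Weinkove~\cite{TW} on general Hermitian manifolds. The case $(n,n-1)$ is Donaldson's equation~\cite{Donaldson}. Using integration by parts and Moser iteration, Sun~\cite{Sun2} deduced the estimate from the cone condition in two settings: for all $(k,l)$ when $\omega$ and $\chi$ are closed, and for $k=n$ on Hermitian manifolds.

The simplest earlier proof that we know is that of Sz\'ekelyhidi~\cite[Section~3]{Sz}, which extends a method of B{\l}ocki~\cite{Blocki} and covers all $(k,l)$ on Hermitian manifolds. It first bounds an integral norm of $u$, by the Green function of a Gauduchon metric or by the weak Harnack inequality. It then applies a variant of the Alexandrov--Bakelman--Pucci estimate and an inequality between real and complex Hessian determinants. Another proof, by Guo and Phong~\cite{GP}, solves an auxiliary Monge--Amp\`ere equation; it supplies the zero order bound in the recent work \cite{GuoSong}.

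The proof given here is pointwise and needs none of these tools. With $\sup_M u=0$ and small constants $a,\delta>0$, we maximize
\[
-a\log\bigl(1-u(x)\bigr)-u(y)-\delta\, d(x,y)
\]
over $M\times M$. At a maximum with $x\neq y$, the distance term forces the gradient of the first term to have length at least $\delta$. The logarithm turns this gradient into a large rank one contribution to $\chi_u(y)$, which the cone condition forbids. So the maximum lies on the diagonal, and the estimate can be read off.

\begin{theorem}
\label{main}
Let $(M,\omega)$ be a closed connected Hermitian manifold, let $0\leq l<k\leq n$, and let $[\chi]\in\mathscr{C}_{k,l}(\psi)$. There is a constant $C$, depending only on $(M,\omega)$, $\chi$ and $\psi$, such that
\[
\sup_M u-\inf_M u\leq C
\]
for every $u\in C^2(M)$ with $\chi_u\in\Gamma^k_\omega$ and $\chi_u^k\wedge\omega^{n-k}\leq\psi\,\chi_u^l\wedge\omega^{n-l}$.
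\end{theorem}

\begin{remark}
The ellipticity of the equations is the inequality
$k\beta^{k-1}\wedge\omega^{n-k}>l\,Q(\beta)\,\beta^{l-1}\wedge\omega^{n-l}$ for $\beta\in\Gamma^k_\omega$, with $Q$ as in \eqref{Q} below. Hence the cone condition holds whenever \eqref{hessian} or \eqref{quotient} has a solution, and for $l=0$ any $\chi'\in[\chi]\cap\Gamma^k_\omega$ satisfies \eqref{cone}. Thus Theorem~\ref{main} contains \cite[Theorem~1.1]{Sun2}. Its greater generality is already within reach of the method of \cite{Sz}; our contribution is the proof.
\end{remark}

Taking $k=n$ and $l=n-\alpha$ with $1\leq\alpha\leq n$ gives the Monge--Amp\`ere type equation
\begin{equation}
\label{matype}
\chi_u^n=\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha,\qquad \chi_u>0 .
\end{equation}
Together with the derivative estimates that are also quoted in \cite{Sun2}, Theorem~\ref{main} recovers Sun's Hermitian result \cite[Theorem~1.3]{Sun2} (see also \cite{Sun1}).

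\begin{theorem}
\label{higher}
Let $(M,\omega)$ be a closed connected Hermitian manifold and let $[\chi]\in\mathscr{C}_{n,n-\alpha}(\psi)$. Every smooth solution of \eqref{matype} with $\sup_M u=0$ satisfies $\|u\|_{C^j(M)}\leq C_j$ for all $j\geq0$, where $C_j$ depends only on $j$, $(M,\omega)$, $\chi$ and $\psi$.
\end{theorem}

Several ingredients of the argument come from earlier work. Doubling the variables with a penalty that is singular on the diagonal is the method of Ishii and Lions~\cite{IL}. On manifolds it is usual to replace the distance by the length of a family of curves, as in Andrews and Clutterbuck~\cite{AC}. For Hessian equations, Cheng and Xu~\cite{CX} and Chu and Liu~\cite{CL} compare complex Hessians at two points through a unitary map, in order to show that sup-convolutions are almost admissible. They obtain moduli of continuity from this with the help of an $L^\infty$ bound and an integral stability estimate. Gaining a gradient term from a logarithmic function of $u$ is familiar from derivative estimates such as that of Hou, Ma and Wu~\cite{HMW}. Finally, Lemma~\ref{rankone} is a form of the observation in \cite{Sz} that the cone condition provides a $\mathcal C$-subsolution. We are not aware of an earlier use of these ideas to prove the $L^\infty$ estimate itself.

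\section{The $L^\infty$ estimate in Hermitian geometry}
\label{zero}

Fix $\chi'=\chi+\ddb\underline{u}$ satisfying \eqref{cone}. Replacing $(\chi,u)$ by $(\chi',u-\underline u)$ changes the oscillation of $u$ by at most that of $\underline u$. So we may suppose that $\chi$ itself satisfies \eqref{cone}; only the continuity of $\chi$ will be used. Let $d$ be the Riemannian distance of $(M,\omega)$ and $D$ its diameter. Normalize $\sup_M u=0$, and for $0<a\leq1$ and $\delta>0$ define
\begin{equation}
\label{Phi}
v=-a\log(1-u),\qquad \Phi(x,y)=v(x)-u(y)-\delta\,d(x,y).
\end{equation}

Theorem~\ref{main} reduces to finding $a$ and $\delta$, independent of $u$, for which $\Phi$ attains its maximum on the diagonal. Indeed, put $m=\inf_M u$. The function $s\mapsto -a\log(1-s)-s$ is decreasing on $(-\infty,0]$, so in that case
\[
\max\Phi=\max_M\,(v-u)=-a\log(1-m)-m .
\]
Taking for $x$ a maximum point of $u$ and for $y$ a minimum point gives $\max\Phi\geq -m-\delta D$. Therefore $a\log(1-m)\leq\delta D$, that is,
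\begin{equation}
\label{bound}
\sup_M u-\inf_M u\leq e^{\delta D/a}-1 .
\end{equation}
The constants $a$ and $\delta$ will be found in Lemma~\ref{diagonal}.

At a point of $M$, write
\begin{equation}
\label{Q}
Q(\beta)=\frac{\beta^k\wedge\omega^{n-k}}{\beta^l\wedge\omega^{n-l}},\qquad\beta\in\Gamma^k_\omega .
\end{equation}
We use the classical facts that $\Gamma^k_\omega$ is an open convex cone containing the positive forms, and that $Q^{1/(k-l)}$ is positive and concave on it \cite{Garding,CNS,Spruck}. A positive concave function on $[0,\infty)$ is nondecreasing. Applied along the ray $\beta+s\beta'$, this gives
\begin{equation}
\label{monotone}
\beta+\beta'\in\Gamma^k_\omega\quad\text{and}\quad Q(\beta+\beta')\geq Q(\beta)
\qquad\text{for }\beta\in\Gamma^k_\omega,\ \beta'\in\overline{\Gamma^k_\omega}.
\end{equation}
We scale the norm of $(1,0)$ covectors so that $|\p f|=|df|$ for real functions $f$.

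\begin{lemma}
\label{rankone}
There are $\varepsilon,R>0$, depending only on $(M,\omega)$, $\chi$ and $\psi$, such that at every point $\chi-\varepsilon\omega\in\Gamma^k_\omega$ and
\[
Q\bigl(\chi-\varepsilon\omega+\sqrt{-1}\,\eta\wedge\bar\eta\bigr)>\psi
\qquad\text{for all $(1,0)$ covectors $\eta$ with $|\eta|\geq R$.}
\]
\end{lemma}

\begin{proof}
Since $M$ is compact, $\beta=\chi-\varepsilon\omega$ still satisfies \eqref{cone} for some $\varepsilon>0$. The form $\theta=\sqrt{-1}\,\eta\wedge\bar\eta$ has $\theta\wedge\theta=0$, so
\begin{align*}
&(\beta+\theta)^k\wedge\omega^{n-k}-\psi\,(\beta+\theta)^l\wedge\omega^{n-l}\\
&\quad=\theta\wedge\bigl(k\beta^{k-1}\wedge\omega^{n-k}-l\psi\,\beta^{l-1}\wedge\omega^{n-l}\bigr)
+\beta^k\wedge\omega^{n-k}-\psi\,\beta^l\wedge\omega^{n-l}\\
&\quad\geq\bigl(c|\eta|^2-C\bigr)\,\omega^n
\end{align*}
with constants $c,C>0$, by \eqref{cone} and compactness. Choose $R$ with $cR^2>C$.
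\end{proof}

The next lemma is the second derivative test at a pair of points, and has nothing to do with the equation. On a flat torus one would translate both points by the same vector. In general we move them by means of the Chern connection.

\begin{lemma}
\label{twopoint}
There is $K>0$, depending only on $(M,\omega)$, with the following property. Let $u,v\in C^2(M)$ and $\delta>0$ be arbitrary, and suppose that $v(x)-u(y)-\delta\,d(x,y)$ attains its maximum at a pair $(x,y)$ with $x\neq y$. Then $|\p v(x)|\geq\delta$, and there is a complex linear isometry $P\colon T_yM\to T_xM$ such that
\begin{equation}
\label{test}
\ddb u(y)\geq P^*\bigl(\ddb v(x)\bigr)-K\delta\,\omega(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,r]\to M$ be a shortest Riemannian geodesic from $y$ to $x$, of unit speed. Comparing $(x,y)$ with $(\gamma(s),y)$ gives $v(x)-v(\gamma(s))\geq\delta(r-s)$. Letting $s\to r$, we get $|\p v(x)|\geq\delta$.

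From now on, $\exp$ and parallel transport refer to the Chern connection. In holomorphic coordinates its geodesics solve $\ddot z^q+A^q_{ij}\dot z^i\dot z^j=0$, where $A^q_{ij}$ are the connection coefficients. Hence
\[
z^q(\exp_p\xi)=z^q(p)+\xi^q-\tfrac12A^q_{ij}(p)\,\xi^i\xi^j+O(|\xi|^3).
\]
No $\bar\xi$ occurs up to second order, so the chain rule gives
\begin{equation}
\label{exp}
\ddb(f\circ\exp_p)(0)=\ddb f(p)\qquad\text{for } f\in C^2(M).
\end{equation}

Parallel transport $P_s\colon T_yM\to T_{\gamma(s)}M$ along $\gamma$ is a complex linear isometry. Put $P=P_r$. For $\xi\in T_yM$, the curve $s\mapsto\exp_{\gamma(s)}(P_s\xi)$ joins $\exp_y\xi$ to $\exp_x P\xi$. Its length is
\[
L(\xi)=\int_0^r\bigl|E\bigl(\dot\gamma(s),P_s\xi\bigr)\bigr|\,ds .
\]
Here $E(X,\zeta)$, for $X,\zeta\in T_pM$, is the differential of $\exp\colon TM\to M$ applied to the horizontal lift of $X$ at $\zeta$. The map $E$ is smooth, depends only on $(M,\omega)$, and satisfies $E(X,0)=X$. The unit vectors $X$ form a compact set, so for these the functions $\zeta\mapsto|E(X,\zeta)|$ are smooth on a ball of fixed radius about $0$, with uniformly bounded second derivatives. Since $r\leq D$, it follows that $L$ is smooth near $0$ and
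\begin{equation}
\label{length}
\ddb L(0)\leq K\omega(y)
\end{equation}
for some $K>0$ depending only on $(M,\omega)$.

Now $L(\xi)\geq d(\exp_xP\xi,\exp_y\xi)$, with equality at $\xi=0$. Thus the function
\[
\xi\longmapsto v(\exp_xP\xi)-u(\exp_y\xi)-\delta L(\xi)
\]
has a maximum at $0$, and its complex Hessian there is nonpositive. By \eqref{exp} and \eqref{length}, this implies \eqref{test}.
\end{proof}

\begin{lemma}
\label{diagonal}
Choose $\Lambda>0$ with $\chi\leq\Lambda\omega$, and set
\[
\delta=\frac{\varepsilon}{2K},\qquad
a=\min\Bigl\{1,\ \frac{\varepsilon}{2\Lambda},\ \frac{\delta^2}{R^2}\Bigr\}.
\]
If $u\in C^2(M)$ satisfies $\sup_Mu=0$, $\chi_u\in\Gamma^k_\omega$ and $Q(\chi_u)\leq\psi$, then every maximum point of the function $\Phi$ in \eqref{Phi} lies on the diagonal.
\end{lemma}

\begin{proof}
Put $t=a/(1-u)$, so that $0<t\leq a$. Differentiating $v=-a\log(1-u)$ gives
\begin{equation}
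\label{ddv}
\ddb v=t\chi_u-t\chi+a^{-1}\sqrt{-1}\,\p v\wedge\bp v .
\end{equation}
Suppose that $\Phi$ has a maximum at $(x,y)$ with $x\neq y$. Take $P$ from Lemma~\ref{twopoint} and let $\eta=a^{-1/2}P^*(\p v(x))$. Then $|\eta|\geq a^{-1/2}\delta\geq R$. Insert \eqref{ddv} into \eqref{test}. Since $t\chi\leq a\Lambda\omega$ and $a\Lambda+K\delta\leq\varepsilon$, we obtain
\[
\chi_u(y)\geq\underbrace{\chi(y)-\varepsilon\omega(y)+\sqrt{-1}\,\eta\wedge\bar\eta}_{=:\ \beta}\ +\ t(x)\,P^*\bigl(\chi_u(x)\bigr).
\]
Pulling back by $P$ preserves eigenvalues, so the last term lies in $\Gamma^k_\omega$. The form $\chi_u(y)-\beta$ exceeds it by a nonnegative form, and therefore lies in $\Gamma^k_\omega$ as well. By \eqref{monotone} and Lemma~\ref{rankone}, we have $\beta\in\Gamma^k_\omega$ and
\[
\psi(y)\geq Q\bigl(\chi_u(y)\bigr)\geq Q(\beta)>\psi(y),
\]
a contradiction.
\end{proof}

The continuous function $\Phi$ has a maximum on $M\times M$, and $a$ and $\delta$ do not depend on $u$. So \eqref{bound} holds, and Theorem~\ref{main} is proved.

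\section{The higher estimates for Monge--Amp\`ere type equations}
\label{derivatives}

The passage from the $L^\infty$ bound to Theorem~\ref{higher} is the same as in \cite{Sun2}, and we claim no simplification of it. It rests on two known results for smooth solutions of \eqref{matype}. In both, the constants may also depend on $(M,\omega)$, $\chi$ and $\psi$.
\begin{enumerate}
\item[(a)] (Guan and Sun \cite[Theorem~1.3]{GuanSun}.) If $[\chi]\in\mathscr{C}_{n,n-\alpha}(\psi)$, then $\sup_M|\nabla u|$ and $\sup_M|\Delta u|$ are bounded in terms of $\sup_M|u|$.
\item[(b)] (The complex Evans--Krylov estimate \cite{TWWY}; see also \cite[Section~4]{Sun1}.) If $|u|\leq B$ and $B^{-1}\omega\leq\chi_u\leq B\omega$, then $\|u\|_{C^{2,\tau}(M)}\leq C$, with $\tau\in(0,1)$ and $C$ depending on $B$.
\end{enumerate}
Each of them takes the $L^\infty$ bound as an input.

\begin{proof}[Proof of Theorem~\ref{higher}]
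Theorem~\ref{main}, with $(k,l)=(n,n-\alpha)$, bounds $\sup_M|u|$. By (a), the eigenvalues of $\chi_u$ then satisfy $0<\lambda_i\leq C$. In terms of the elementary symmetric function $S_\alpha$, equation \eqref{matype} reads
\[
S_\alpha(\lambda_1^{-1},\dots,\lambda_n^{-1})=\binom{n}{\alpha}\psi^{-1}.
\]
The left side is at least $C^{1-\alpha}\lambda_i^{-1}$ for each $i$, so the eigenvalues also have a uniform positive lower bound. Now (b) bounds $\|u\|_{C^{2,\tau}(M)}$. Differentiating \eqref{matype} in local coordinates shows that each first derivative of $u$ solves a uniformly elliptic linear equation whose coefficients and right side are bounded in $C^{\tau}$. Repeated use of the Schauder estimates bounds all higher derivatives.
\end{proof}

\end{document}
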